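\documentclass[12pt]{article}
\usepackage[margin=3cm]{geometry}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,enumitem}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Sb}{\mathsf{S}^1_2}
\newcommand{\IDO}{\mathrm{I}\Delta_0+\Omega_1}
\newcommand{\EA}{\mathsf{EA}}
\newcommand{\PV}{\mathsf{PV}}
\newcommand{\GL}{\mathsf{GL}}
\newcommand{\GLS}{\mathsf{GLS}}
\newcommand{\PL}{\mathsf{PL}}
\newcommand{\TPL}{\mathsf{TPL}}
\newcommand{\QPL}{\mathsf{QPL}}
\newcommand{\QRC}{\mathsf{QRC}_1}
\newcommand{\Prf}{\mathrm{Prf}}
\newcommand{\Code}{\mathrm{Code}}
\newcommand{\dec}{\mathrm{dec}}
\newcommand{\gn}[1]{\ulcorner #1\urcorner}
\newcommand{\tri}{\triangle}
\newcommand{\either}{\blacksquare}

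\title{Solovay's Theorems in Bounded Arithmetic\\ via Tally G\"odel Numbers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
It is a long-standing problem whether Solovay's completeness theorems hold for bounded arithmetics such as $\Sb$ and $\IDO$. Without exponentiation, the problem has to be posed relative to a G\"odel numbering. We solve it for a numbering derived from universal search, under which the syntactic operations run in polynomial time and provably obey their usual laws. With this numbering, the provability logic of every $\Sigma_1$-sound extension of $\Sb$ is $\GL$, and Solovay's second theorem holds too. For the customary dyadic numbering the full problem remains open, but we solve it for all formulas with no box in the scope of a diamond. In particular, we determine the strictly positive provability logic of bounded arithmetic, with or without quantifiers. These results are unconditional. Finally, we show that the Friedman--Goldfarb--Harrington principle holds in $\Sb$ for the new numbering and, under hardness assumptions, fails for the dyadic one.
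\end{abstract}

\section{Introduction}

Provability logic asks which general laws of provability a theory can establish about itself. To make the question precise, one fixes a G\"odel numbering and writes down the sentence $\Box_T\varphi$ which says that $\varphi$ has a proof in $T$. A \emph{realization} $\cdot^*$ sends propositional variables to arithmetical sentences, commutes with the connectives, and reads the modality $\Box$ as $\Box_T$. The \emph{provability logic} and the \emph{true provability logic} of $T$ are
\begin{align*}
\PL(T)&:=\{A\mid T\vdash A^*\text{ for every realization}\},\\
\TPL(T)&:=\{A\mid \mathbb N\vDash A^*\text{ for every realization}\}.
\end{align*}
Solovay \cite{Solovay} proved that for Peano Arithmetic these are the G\"odel--L\"ob logic $\GL$ and its extension $\GLS$ by reflection. Visser \cite{Visser84} dealt with unsound theories, and de Jongh, Jumelet and Montagna \cite{JJM} lowered the base theory to Elementary Arithmetic, $\EA$. Later proofs \cite{Pakhomov,BSM} also assume that exponentiation is total.

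Soundness needs much less. Buss's theory $\Sb$ \cite{Buss} and the theory $\IDO$ of Wilkie and Paris \cite{WP} prove every realization of every theorem of $\GL$. Whether $\GL$ is complete for them has been open for some thirty-five years \cite{BeV,BV}. The obstacle is that Solovay's proof applies formalized $\Sigma_1$-completeness to sentences of the form ``this proof comes before any proof of that''. Verifying such a sentence appears to require an exponential search. Indeed, Verbrugge and Visser \cite{VV} showed that $\IDO$ does not prove completeness for witness comparison formulas unless $\mathsf{NP}=\mathsf{coNP}$.

Two earlier results come closest to ours. Berarducci and Verbrugge \cite{BeV} embedded a restricted class of finite trees in $\IDO$, and so obtained upper bounds on its provability logic. Visser \cite{Visser15} recovered completeness by letting the provability predicate range over all interpretations of $\Sb$ in the theory, so that a definable cut can be chosen to suit the formula being refuted.

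We keep the theory, its proofs and its numbers fixed, and look at the G\"odel numbering. Over $\EA$ all the usual numberings yield equivalent provability predicates, but below $\EA$ this is no longer guaranteed. We code an expression by the time, written in unary, at which a universal search first produces it. Concatenation, substitution, diagonalization and proof checking all run in polynomial time on these \emph{tally} codes, and $\Sb$ proves their usual universal laws. The numbering involves no self-reference, and it depends neither on the theory nor on a modal formula. Our first result, Theorem~\ref{thm:tally}, is that with this numbering both of Solovay's theorems hold in full for $\Sb$ and its extensions.

Tally codes can be exponentially long, as are G\"odel's own codes of proofs. The literature on bounded arithmetic uses instead the \emph{dyadic} numbering, in which an expression is its own code, and the problem is usually understood in that sense. We do not solve that version completely. Our second result, Theorem~\ref{thm:dyadic}, solves it for every formula whose negation normal form has no $\Box$ in the scope of a $\Diamond$, whatever the shape of its countermodels. The corresponding statement for the dual class of formulas is equivalent to the whole problem. As a consequence of Theorem~\ref{thm:dyadic}, the quantified reflection calculus $\QRC$ is arithmetically complete for $\Sb$ and $\IDO$. De Almeida Borges and Joosten \cite{BJ} had proved this for sound extensions of $\mathrm{I}\Sigma_1$.

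The two numberings appear to be really different. Beklemishev and Visser \cite{BV} also ask whether the Friedman--Goldfarb--Harrington (FGH) principle holds in $\Sb$. We show that it does for the tally numbering, and that under hardness assumptions it does not for the dyadic one. An unconditional negative answer would show that $\Sb$ does not prove $\mathsf P=\mathsf{NP}$.

Universal search is due to Levin \cite{Levin}, and Kraj\'{\i}\v{c}ek \cite{Kra22} has applied it to propositional proof search. Tally presentations of structures occur in the work of Cenzer and Remmel \cite{CR}. The dependence of the second incompleteness theorem on numberings is studied by Grabmayr \cite{Grabmayr}.

\subsection{Overview of the paper}

Section~\ref{sec:ba} collects the facts that we need about $\Sb$, and Section~\ref{sec:numbering} introduces the tally numbering. Section~\ref{sec:embed} sets up a version of Solovay's construction that serves both numberings. It is applied to the tally numbering in Section~\ref{sec:complete} and to the dyadic numbering in Section~\ref{sec:dyadic}. Section~\ref{sec:quant} adds quantifiers. Section~\ref{sec:fgh}, on the FGH principle, depends only on Sections~\ref{sec:ba} and~\ref{sec:numbering}. Section~\ref{sec:future} lists what remains open.

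\section{Bounded arithmetic}\label{sec:ba}

We extend $\Sb$ conservatively by the symbols of Cook's $\PV$, which name the polynomial-time functions; see \cite{Buss,Kra95}. \emph{Open} formulas are taken in this language, and they are $\Delta^b_1$. A turnstile with nothing on its left denotes provability in $\Sb$. We take $\EA$ to be $\Sb+\mathrm{exp}$, and we identify $\IDO$ with its definitional extension $\mathsf S_2$.

A \emph{theory} $T$ is a consistent extension of $\Sb$ whose axioms are given by an open formula. By Craig's trick, every consistent computably enumerable extension of $\Sb$ can be so presented. We write $\gn\varphi$ for the dyadic code of $\varphi$, and $\Prf(p,a)$ for the usual open formula saying that $p$ is a $T$-proof of $a$. Dropping the subscript $T$, we put $\Box\varphi:=\exists p\,\Prf(p,\gn\varphi)$. Numerals are dyadic, and $\Box\varphi(\dot x)$ says that the instance of $\varphi$ at the numeral of $x$ is provable.

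\begin{lemma}[Standard facts, \cite{Buss,HP,Kra95}]\label{lem:facts}
\leavevmode
\begin{enumerate}[label=(\roman*)]
\item \emph{Witnessing.} If $\rho$ is $\Sigma^b_1$ and $\vdash\forall x\exists y\,\rho(x,y)$, then $\vdash\rho(x,f(x))$ for some $\PV$ function $f$.
\item \emph{Universal function.} There is a $\PV$ function $U$ such that for every unary $\PV$ function $f$ there are numbers $c,k$ with
\[\vdash |y|\geq(|x|+2)^k\to U(c,x,y)=f(x).\]
\item \emph{Formalized completeness.} If $\rho$ is $\Sigma^b_1$, then $\vdash\rho(\vec x)\to\Box\rho(\dot{\vec x})$. Moreover, $\Box$ satisfies L\"ob's derivability conditions over $\Sb$.
\item \emph{Fixed points.} For any formulas $\alpha_j(y_1,\dots,y_N)$, with $1\leq j\leq N$, there are sentences $\psi_j$ such that $\vdash\psi_j\leftrightarrow\alpha_j(\gn{\psi_1},\dots,\gn{\psi_N})$.
\end{enumerate}
\end{lemma}

In (ii), $U$ runs program $c$ on input $x$ for $|y|$ steps.

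A \emph{length} is a number of the form $|x|$. Provably in $\Sb$, the lengths form an initial segment closed under addition and multiplication, and hence under Cantor pairing $\langle\cdot,\cdot\rangle$. In $\EA$ every number is a length. \emph{Inside arithmetical formulas, the letters $m$ and $n$ always range over lengths.} Thus $\exists n\,\varphi(n)$ abbreviates $\exists x\,\varphi(|x|)$.

Square brackets indicate that an argument is given in unary:
\[f[n]:=f(2^n-1),\qquad \delta[n]:=\delta(2^n-1),\qquad \chi[n;y]:=\chi(2^n-1,y),\]
and likewise for several arguments. If $P$ is a polynomial and $\delta$ is open, then $\exists m\leq P(n)\,\delta[m,n]$ is provably equivalent to some $\delta'[n]$ with $\delta'$ open, and a $\PV$ function finds the least such $m$. For open formulas, $\Sb$ proves induction and the least number principle on lengths.

\begin{definition}[Tally sentence]
A \emph{tally sentence} is one of the form $\exists n\,\delta[n]$ with $\delta$ open.
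\end{definition}

Up to provable equivalence, tally sentences are closed under $\vee$ and, by pairing, under $\wedge$. They are also closed under witness comparison, that is, $\exists n(\delta[n]\wedge\forall m<n\,\neg\delta'[m])$ is again a tally sentence. This last property is the one not known for $\exists\Sigma^b_1$ sentences.

\section{The tally numbering}\label{sec:numbering}

We first say what we require of a numbering. Expressions are identified with their dyadic codes, so a numbering is specified by saying which numbers are codes and what they stand for.

\begin{definition}[Polynomial-time numbering]\label{def:numbering}
A \emph{polynomial-time numbering} consists of an open formula $\Code(x)$ and a $\PV$ function $\dec$ such that:
\begin{enumerate}[label=(N\arabic*)]
\item $\Sb$ proves that $\dec$ is injective on codes;
\item for every $\PV$ function $f$, constants included, there is a $\PV$ function $\hat f$ which, provably in $\Sb$, sends codes $\vec x$ to a code with $\dec(\hat f(\vec x))=f(\dec(\vec x))$;
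\item there is a $\PV$ function $q$ which, provably in $\Sb$, sends each code $x$ to a code with $\dec(q(x))=x$;
\item $\EA\vdash\forall a\exists x\,(\Code(x)\wedge\dec(x)=a)$.
\end{enumerate}
The G\"odel number of an expression $a$ is the code $x$ with $\dec(x)=a$. The provability predicate of $T$ under the numbering, applied to a code $x$, is
\[\exists p\,\bigl(\Code(p)\wedge\Prf(\dec(p),\dec(x))\bigr).\]
\end{definition}

By (N1) and (N2), the codes with the operations $\hat f$ satisfy, provably in $\Sb$, every universal theorem of $\Sb$. The provability predicate is equivalent to the ordinary one written with these operations. In particular, $\Sb$ proves that all coded axioms are provable and that the provable formulas are closed under the rules of inference. By (N2) and (N3), the substitution of a formula's G\"odel numeral into that formula is a $\PV$ function on codes.

The dyadic numbering is the case in which every number is a code and $\dec$ is the identity. By (N4), $\EA$ proves that all polynomial-time numberings agree on which sentences are provable.

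\begin{definition}[Tally numbering]
Let $e$ be the $\PV$ function with
\[e[n]=U(c,\,2^m-1,\,2^t-1)\qquad\text{for } n=\langle c,\langle m,t\rangle\rangle.\]
The \emph{tally numbering} has as codes the numbers $2^n-1$ such that $e[m]\neq e[n]$ for all $m<n$, and it has $\dec(x):=e[|x|]$.
\end{definition}

The function $e$ runs in polynomial time because $c,m,t\leq n$.

\begin{lemma}[Enumeration]\label{lem:enum}
For every $\PV$ function $g$ there is a polynomial $P$ such that
\[\vdash\forall\vec n\,\exists m\leq P(\vec n)\ \ e[m]=g[\vec n].\]
In particular, $\Sb$ proves that every length is of the form $e[m]$.
\end{lemma}

\begin{proof}
Take a unary $\PV$ function $f$ with $\vdash f[\langle\vec n\rangle]=g[\vec n]$, and take $c,k$ for $f$ from Lemma~\ref{lem:facts}(ii). For $n=\langle\vec n\rangle$, the number $m=\langle c,\langle n,(n+2)^k\rangle\rangle$ is polynomially bounded in $\vec n$. It is therefore a length, and $e[m]=f[n]$. For the last claim, let $g(x)=|x|$.
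\end{proof}

\begin{theorem}
The tally numbering is a polynomial-time numbering.
\end{theorem}

\begin{proof}
Condition (N1) holds by definition. Given $g$, let $\tilde g[\vec n]:=2^m-1$ for the least $m\leq P(\vec n)$ with $e[m]=g[\vec n]$, where $P$ comes from Lemma~\ref{lem:enum}. This is a $\PV$ function, and provably $\tilde g[\vec n]$ is a code of $g[\vec n]$.

For (N2), use $g[n_1,\dots,n_r]:=f(e[n_1],\dots,e[n_r])$. This is allowed because $e$ is itself a $\PV$ function. For (N3), let $g$ be the identity. For (N4), use $g[n]:=n$ and recall that in $\EA$ every number is a length.
\end{proof}

The proof also shows that an expression of length $\ell$ has a code with $2^{O(\ell)}$ bits. What we give up, in comparison with the dyadic numbering, is the ability of $\Sb$ to form the code of the numeral of an arbitrary number. Numerals of codes remain available by (N3).

By the least number principle, the provability of $\varphi$ under the tally numbering is provably equivalent to the tally sentence
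\[\tri\varphi:=\exists n\,\Prf(e[n],\gn\varphi).\]
We use this form from now on. Clearly $\vdash\tri\varphi\to\Box\varphi$, and $\tri\varphi$ is true exactly when $T\vdash\varphi$.

\begin{lemma}[Search]\label{lem:search}
Let $\delta$ and $\chi$ be open. If $\vdash\forall n(\delta[n]\to\exists y\,\chi[n;y])$, then for some polynomial $P$
\[\vdash\forall n\bigl(\delta[n]\to\exists m\leq P(n)\,\chi[n;e[m]]\bigr).\]
In particular, if $\tau$ is a tally sentence and $\vdash\tau\to\Box\varphi$, then $\vdash\tau\to\tri\varphi$.
\end{lemma}

\begin{proof}
Witnessing gives a $\PV$ function $f$ with $\vdash\delta[|x|]\to\chi[|x|;f(x)]$. Substituting $2^n-1$ for $x$, we get $\vdash\delta[n]\to\chi[n;f[n]]$. Now apply Lemma~\ref{lem:enum} to $f$.
\end{proof}

So $\tri\varphi$ is the weakest tally sentence that provably implies $\Box\varphi$. Up to provable equivalence, it does not depend on the choice of $U$.

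\begin{lemma}[Derivability conditions]\label{lem:der}
\leavevmode
\begin{enumerate}[label=(\roman*)]
\item If $T\vdash\varphi$, then $\vdash\tri\varphi$.
\item $\vdash\tri(\varphi\to\psi)\wedge\tri\varphi\to\tri\psi$.
\item $\vdash\tau\to\tri\tau$ for every tally sentence $\tau$. In particular, $\vdash\tri\varphi\to\tri\tri\varphi$.
\item $\vdash\tri(\tri\varphi\to\varphi)\to\tri\varphi$.
\end{enumerate}
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:facts}(iii), each of (i)--(iii) holds when the outer $\tri$ of its conclusion is replaced by $\Box$. The antecedents, namely $\top$, $\tri(\varphi\to\psi)\wedge\tri\varphi$ and $\tau$, are equivalent to tally sentences, so Lemma~\ref{lem:search} applies. Item (iv) follows from (i)--(iii) by L\"ob's argument, with a fixed point $\psi\leftrightarrow(\tri\psi\to\varphi)$.
\end{proof}

We write $\PL^{\tri}(T)$ and $\TPL^{\tri}(T)$ for the logics obtained by reading the modality as $\tri$. Since $\tri$ respects provable equivalence, these are the logics of $T$ under the tally numbering. The notations $\PL(T)$ and $\TPL(T)$ are reserved for the dyadic numbering.

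\section{Embedding Kripke frames}\label{sec:embed}

Recall that $\GL$ is sound and complete for finite, transitive, irreflexive rooted Kripke models. The logic $\GLS$ is the closure under modus ponens of $\GL$ and all formulas $\Box B\to B$; see \cite{Boolos}. A formula is in \emph{negation normal form} if it is built from literals, $\top$ and $\bot$ with $\wedge,\vee,\Box,\Diamond$.

Fix a model of this kind with worlds $1,\dots,N$, root $1$ and relation $\prec$. Add a world $0$ with $0\prec i$ for all $i\geq1$, and give it the valuation of $1$. Let $\either$ be either of the arithmetical operators $\Box$ and $\tri$.

Solovay attaches one sentence to each world. We allow two, one responsible for boxes and the other for diamonds.

\begin{definition}[Embedding]
An \emph{embedding for $\either$} consists of sentences $\lambda_i,\varepsilon_i$, for $0\leq i\leq N$, such that $\Sb$ proves:
\begin{enumerate}[label=(E\arabic*)]
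\item exactly one of the $\lambda_i$ holds, and $\varepsilon_i\to\lambda_i$ for each $i$;
\item $\lambda_i\to\either\bigvee_{j\succ i}\lambda_j$, for $i\neq0$;
\item $\varepsilon_i\to\neg\either\neg\varepsilon_j$, for $i\prec j$.
\end{enumerate}
The embedding is \emph{full} if $\varepsilon_i=\lambda_i$ for all $i$. Its realization is given by $p^*:=\bigvee\{\lambda_i\mid 0\leq i\leq N,\ i\Vdash p\}$, with the modality read as $\either$.
\end{definition}

\begin{remark}\label{rem:root}
If $T$ is sound, then $\lambda_0$ is true. Otherwise some $\lambda_i$ with $i\neq0$ is true. By (E2) and soundness, so is some $\lambda_j$ with $j\succ i$, which contradicts (E1).
\end{remark}

\begin{lemma}[Truth lemma]\label{lem:truth}
Let $C$ be in negation normal form, with $1\Vdash C$. Suppose that the embedding is full, or that $C$ has no $\Diamond$ in the scope of a $\Box$.
\begin{enumerate}[label=(\roman*)]
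\item $\vdash\varepsilon_1\to C^*$.
\item If $1\Vdash\Box B\to B$ for every subformula $\Box B$ of $C$, then $\vdash\varepsilon_0\to C^*$.
\end{enumerate}
\end{lemma}

\begin{proof}
Call a subformula $B$ of $C$ \emph{safe} if the embedding is full or $B$ contains no $\Diamond$. By assumption, $B$ is safe whenever $\Box B$ is a subformula of $C$. Let $\kappa_i^B$ be $\lambda_i$ if $B$ is safe, and $\varepsilon_i$ otherwise. Then $\varepsilon_i$ implies $\kappa_i^B$, which implies $\lambda_i$. Also, $\kappa_i^B$ implies $\kappa_i^{B'}$ for every subformula $B'$ of $B$.

For (i), we show by induction on $B$ that $\vdash\kappa_i^B\to B^*$ whenever $i\geq1$ and $i\Vdash B$. Literals are handled by (E1), and the cases of $\top,\bot,\wedge,\vee$ are immediate.

Suppose that $i\Vdash\Box B$. As $B$ is safe, the induction hypothesis gives $\vdash\lambda_j\to B^*$ for all $j\succ i$. By (E2) and the derivability conditions, $\vdash\lambda_i\to\either B^*$.

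Suppose that $i\Vdash\Diamond B$. Then $\vdash\varepsilon_j\to B^*$ for some $j\succ i$, so (E3) gives $\vdash\varepsilon_i\to\neg\either\neg B^*$. This suffices, because $\kappa_i^{\Diamond B}=\varepsilon_i$ whether or not the embedding is full.

For (ii), we show by a second induction that $\vdash\kappa_0^B\to B^*$ whenever $1\Vdash B$. Only the case of $\Box B$ changes. Here $B$ is safe and is forced at every $i\geq1$, the root included. Thus $\vdash\lambda_i\to B^*$ holds for $i\geq1$ by the first induction, and for $i=0$ by the present induction hypothesis. By (E1) we get $\vdash B^*$, and hence $\vdash\either B^*$.
\end{proof}

Both of our embeddings use the following Solovay function, which has parameters $y_1,\dots,y_N$. Put $h(0):=0$. Let $h(n+1)$ be the numerically least $j\succ h(n)$ such that $\exists m\leq n\,\Prf(e[m],y_j)$, or $h(n)$ if there is no such $j$. This defines a $\PV$ function of $2^n-1$ and $\vec y$. Let
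\[\eta_i(\vec y):=\exists n\,(h(n)=i),\qquad\lambda_i(\vec y):=\eta_i(\vec y)\wedge\bigwedge_{j\succ i}\neg\eta_j(\vec y).\]

\begin{lemma}[Solovay function]\label{lem:h}
Let $\psi_1,\dots,\psi_N$ be any sentences, and substitute $\gn{\psi_j}$ for $y_j$. Then $\Sb$ proves:
\begin{enumerate}[label=(\roman*)]
\item $\eta_i\to\bigvee_{j\succeq i}\lambda_j$;
\item exactly one of the $\lambda_i$ holds;
\item $\eta_i\to\tri\eta_i\wedge\tri\psi_i$, for $i\neq0$;
\item $\lambda_i\to\neg\tri\psi_j$, for $i\prec j$.
\end{enumerate}
\end{lemma}

\begin{proof}
Reason in $\Sb$. Induction on lengths shows that $m\leq n$ implies $h(m)\preceq h(n)$.

(i) Take a $\prec$-maximal $j\succeq i$ such that $\eta_j$ holds. This is a finite case distinction.

(ii) Existence follows from $\eta_0$ and (i). If $\lambda_i$ and $\lambda_j$ both hold, then $i$ and $j$ are values of $h$ and so are comparable. Neither lies strictly above the other, so $i=j$.

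(iii) The sentence $\eta_i$ is a tally sentence, so Lemma~\ref{lem:der}(iii) gives $\tri\eta_i$. The least $n$ with $h(n)=i$ is positive, and $h$ can only have moved to $i$ because some $e[m]$ is a proof of $\psi_i$.

(iv) Suppose that $\lambda_i$ holds and that $e[m]$ is a proof of $\psi_j$. By $\lambda_i$ and monotonicity, there is $n\geq m$ with $h(n)=i$. Then $h(n+1)\succ i$, which contradicts $\lambda_i$.
\end{proof}

\section{Arithmetical completeness}\label{sec:complete}

For the tally numbering, Solovay's original fixed points suffice.

\begin{lemma}[Full embedding]\label{lem:full}
For every theory $T$ and every model as above, there is a full embedding for $\tri$.
\end{lemma}

\begin{proof}
Choose sentences with $\vdash\psi_j\leftrightarrow\neg\lambda_j(\gn{\psi_1},\dots,\gn{\psi_N})$. Conditions (E1) and (E3) are items (ii) and (iv) of Lemma~\ref{lem:h}. For (E2), assume $\lambda_i$ with $i\neq0$. Item (iii) gives $\tri\eta_i$ and $\tri\neg\lambda_i$. Applying item (i) under $\tri$, we obtain $\tri\bigvee_{j\succ i}\lambda_j$.
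\end{proof}

The remainder of the argument follows \cite{Solovay,Visser84}.

\begin{theorem}[Solovay's theorems for the tally numbering]\label{thm:tally}
Let $T$ be any theory extending $\Sb$.
\begin{enumerate}[label=(\roman*)]
\item If $T\nvdash\tri^k\bot$ for all $k$, and in particular if $T$ is $\Sigma_1$-sound, then $\PL^{\tri}(T)=\GL$.
\item If $k$ is least such that $T\vdash\tri^k\bot$, then $\PL^{\tri}(T)=\{A\mid\GL\vdash\Box^k\bot\to A\}$.
\item If $T$ is sound, then $\TPL^{\tri}(T)=\GLS$.
\end{enumerate}
\end{theorem}

\begin{proof}
The inclusions from right to left follow from Lemma~\ref{lem:der} and the assumptions on $T$.

For (i) and (ii), we claim that if $A\in\PL^{\tri}(T)$ and $\GL\nvdash\Box^k\bot\to A$, then $k\geq1$ and $T\vdash\tri^{k-1}\bot$. Take a model with $1\Vdash\Box^k\bot\wedge\neg A$, so that $k\geq1$, and take a full embedding of it. By Lemma~\ref{lem:truth}(i), applied to the negation normal form of $\neg A$, we have $T\vdash\neg\lambda_1$. So $\tri\neg\lambda_1$ is true, and $\lambda_0$ is false by (E3). Hence $\lambda_i$ is true for some $i\geq1$. Since $i\Vdash\Box^k\bot$, repeated use of (E2) gives $\vdash\lambda_i\to\tri^k\bot$. Therefore $\tri^k\bot$ is true, that is, $T\vdash\tri^{k-1}\bot$.

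The claim gives (ii) at once. It also gives (i), because the root of any finite countermodel forces $\Box^k\bot$ for some $k$.

For (iii), suppose that $\GLS\nvdash A$, and let $C$ be the negation normal form of $\neg A$. Let $R$ be the conjunction of the formulas $\Box B\to B$, where $\Box B$ is a subformula of $C$. Then $\GL\nvdash R\to A$, so there is a model with $1\Vdash R\wedge C$. For a full embedding of this model, $C^*$ is true by Lemma~\ref{lem:truth}(ii) and Remark~\ref{rem:root}. Thus $A^*$ is false.
\end{proof}

\section{A decidable fragment of $\PL(\Sb)$}\label{sec:dyadic}

We turn to the dyadic numbering. The difficulty is that a model of $T$ may contain a proof that the function $h$ never inspects. We therefore require diamonds only under the additional assumption that there is no such proof. For the boxes we use a different observation: if a bounded theory proves that a proof exists, then it also proves that one exists which is small enough to be inspected.

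\begin{definition}[Bounded theory]
A theory $T$ is \emph{bounded} if $\Sb$ proves that each axiom of $T$ is the universal closure of a bounded formula.
\end{definition}

The theories $\mathsf S^i_2$ and $\mathsf T^i_2$, for $i\geq1$, and $\IDO$ are bounded when induction is written in bounded form. This rewriting does not affect $\Box$, since the two forms of induction are interderivable by proofs constructed in polynomial time. A bounded theory is sound, because it is consistent and would refute any false axiom of this form.

\begin{lemma}[Small witnesses]\label{lem:cut}
If $T$ is bounded, then for any sentences $\varphi_1,\dots,\varphi_r$,
\[\vdash\Box\bigvee_j\Box\varphi_j\to\Box\bigvee_j\tri\varphi_j.\]
\end{lemma}

\begin{proof}
We use the standard relativization of proofs to a cut \cite{WP,HP}. By Solovay's shortening of cuts, there is a formula $J$ such that $\Sb$ proves that $J$ is an initial segment, is closed under the operations of the language of $\Sb$, and consists of lengths.

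Bounded formulas are absolute for $J$, and a proof of this is constructed in polynomial time by recursion on the formula. Hence, provably in $\Sb$, a $\PV$ function sends each axiom of $T$ to a $T$-proof of its relativization to $J$. Relativizing proofs line by line, we get $\vdash\Box\sigma\to\Box\sigma^J$ for each sentence $\sigma$.

Let $\sigma$ be $\exists p\bigvee_j\Prf(p,\gn{\varphi_j})$, with the matrix written as a bounded formula. Provably in $\Sb$, the sentence $\sigma^J$ implies that some length is a proof of some $\varphi_j$. By Lemma~\ref{lem:enum}, it therefore implies $\bigvee_j\tri\varphi_j$.
\end{proof}

\begin{lemma}[Embedding for $\Box$]\label{lem:partial}
If $T$ is bounded, then every model as in Section~\ref{sec:embed} has an embedding for $\Box$ in which $\varepsilon_0$ is true.
\end{lemma}

\begin{proof}
Put
\[\varepsilon_i(\vec y):=\lambda_i(\vec y)\wedge\bigwedge_{j\succ i}\neg\exists p\,\Prf(p,y_j),\]
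and choose sentences with $\vdash\psi_j\leftrightarrow\neg\varepsilon_j(\gn{\psi_1},\dots,\gn{\psi_N})$. Condition (E1) follows from Lemma~\ref{lem:h}(ii), and (E3) holds by the definition of $\varepsilon_i$.

For (E2), fix $i\neq0$. We first check that
\begin{equation}\label{eq:step}
\vdash\eta_i\wedge\psi_i\to\bigvee_{j\succ i}\Box\psi_j.
\end{equation}
Assume $\eta_i\wedge\psi_i$. If $\lambda_i$ holds, the conclusion follows from $\neg\varepsilon_i$. If not, then $\eta_j$ holds for some $j\succ i$, and Lemma~\ref{lem:h}(iii) gives $\tri\psi_j$ and hence $\Box\psi_j$.

Now reason in $\Sb$ under the assumption $\lambda_i$. Lemma~\ref{lem:h}(iii) gives $\Box\eta_i$ and $\Box\psi_i$. By \eqref{eq:step} under the box, we have $\Box\bigvee_{j\succ i}\Box\psi_j$, and so $\Box\bigvee_{j\succ i}\tri\psi_j$ by Lemma~\ref{lem:cut}. Lemma~\ref{lem:h}(iv) under the box yields $\Box\neg\lambda_i$. Together with $\Box\eta_i$ and Lemma~\ref{lem:h}(i), this gives $\Box\bigvee_{j\succ i}\lambda_j$.

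Finally, $\lambda_0$ is true by Remark~\ref{rem:root}, so every $\tri\psi_j$ is false by Lemma~\ref{lem:h}(iv). In the standard model $\tri$ and $\Box$ agree. Hence $\varepsilon_0$ is true.
\end{proof}

\begin{definition}[$\Box\Diamond$-formula]
A modal formula is a \emph{$\Box\Diamond$-formula} if its negation normal form has no $\Box$ in the scope of a $\Diamond$.
\end{definition}

This class contains every Boolean combination of formulas built from literals and constants with $\wedge$, $\vee$ and $\Diamond$. In particular, it contains all implications between strictly positive formulas. It also contains the formulas $\Diamond^a\Box^bp\to\Box^c\Diamond^dp$, and it is closed under $\wedge$, $\vee$ and $\Box$.

\begin{theorem}[Completeness for $\Box\Diamond$-formulas]\label{thm:dyadic}
Let $T$ be bounded and let $A$ be a $\Box\Diamond$-formula. Then
\[A\in\PL(T)\iff\GL\vdash A,\qquad\qquad A\in\TPL(T)\iff\GLS\vdash A.\]
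\end{theorem}

\begin{proof}
The implications from right to left are the usual soundness theorems. Let $C$ be the negation normal form of $\neg A$. It has no $\Diamond$ in the scope of a $\Box$.

If $\GL\nvdash A$, take a model with $1\Vdash C$ and embed it by Lemma~\ref{lem:partial}. Since $\varepsilon_0$ is true, (E3) shows that $T+\varepsilon_1$ is consistent. By Lemma~\ref{lem:truth}(i), $T\nvdash A^*$.

If $\GLS\nvdash A$, take a model with $1\Vdash R\wedge C$, as in the proof of Theorem~\ref{thm:tally}(iii), and embed it in the same way. Then $A^*$ is false by Lemma~\ref{lem:truth}(ii).
\end{proof}

The next step in the alternation of modalities is already as hard as the whole problem.

\begin{theorem}\label{thm:dual}
If $\PL(T)$ and $\GL$ agree on all formulas whose negation normal form has no $\Diamond$ in the scope of a $\Box$, then $\PL(T)=\GL$.
\end{theorem}

\begin{proof}
Given $A$, let $C$ be the negation normal form of $\neg A$, and take a new variable $q_B$ for each subformula $B$ of $C$. Let $B'$ be $B$ for literals and constants. Otherwise, let $B'$ result from $B$ by replacing its immediate subformulas with their variables. Put
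\[D:=\bigwedge_B(q_B\to B'),\qquad \tilde A:=\neg(q_C\wedge D\wedge\Box D).\]
In the negation normal form of $\tilde A$, boxes apply only to literals.

By induction on $B$, using transitivity, $\GL\vdash D\wedge\Box D\to(q_B\to B)$. So $\GL\vdash A\to\tilde A$. Conversely, substituting $B$ for each $q_B$ turns $D$ into a tautology and $\tilde A$ into an equivalent of $A$. Both $\GL$ and $\PL(T)$ contain $\GL$ and are closed under substitution and modus ponens. Hence each contains $A$ if and only if it contains $\tilde A$.
\end{proof}

\section{Quantified formulas}\label{sec:quant}

Consider predicate modal logic without identity, constants or function symbols. A realization now sends each relation symbol $S(\vec x)$ to an arithmetical formula $S^*(\vec x)$, commutes with the quantifiers, and sends $\Box B(\vec x)$ to $\Box B^*(\dot{\vec x})$. Let $\QPL(T)$ be the set of formulas $A(\vec x)$ such that $T\vdash\forall\vec x\,A^*$ for every realization. We still use the dyadic numbering, and $\Box\Diamond$-formulas are defined as before.

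The next proof uses the device of \cite{BJ} of representing a finite domain by residue classes.

\begin{theorem}\label{thm:quant}
Let $T$ be bounded and let $A$ be a predicate $\Box\Diamond$-formula. If $A$ fails in a finite, transitive, irreflexive model with a finite constant domain, then $A\notin\QPL(T)$.
\end{theorem}

\begin{proof}
Let the domain be $\{0,\dots,d-1\}$. For a formula $B(\vec x)$ and a tuple $\vec a$ from the domain, define a propositional formula $B_{\vec a}$ as follows. Substitute $\vec a$ for $\vec x$, expand the quantifiers into conjunctions and disjunctions over the domain, and regard each resulting atom $S(\vec b)$ as a variable $p_{S,\vec b}$.

For some $\vec a$, the formula $A_{\vec a}$ is not a theorem of $\GL$. It is a $\Box\Diamond$-formula, so Theorem~\ref{thm:dyadic} gives a propositional realization $\cdot^\circ$ with $T\nvdash A_{\vec a}^\circ$. Write $\equiv$ for componentwise congruence modulo $d$, and set
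\[S^*(\vec x):=\bigvee_{\vec b}\bigl(\vec x\equiv\vec b\wedge p_{S,\vec b}^\circ\bigr).\]
We show by induction on $B$ that, for all $\vec b$,
\[\vdash\vec x\equiv\vec b\to\bigl(B^*(\vec x)\leftrightarrow B_{\vec b}^\circ\bigr).\]
The cases of atoms, connectives and quantifiers hold because $\Sb$ proves that every number has exactly one residue and that every residue occurs. For $\Box B$, necessitate the universal closure of the induction hypothesis and instantiate it at the numerals of $\vec x$. Since $\vdash\vec x\equiv\vec b\to\Box(\dot{\vec x}\equiv\vec b)$ by formalized completeness, we get
\[\vdash\vec x\equiv\vec b\to\Box\bigl(B^*(\dot{\vec x})\leftrightarrow B_{\vec b}^\circ\bigr),\]
which suffices. Taking $B=A$, we conclude that $T\nvdash A^*(\vec a)$.
\end{proof}

A formula is \emph{strictly positive} if it is built from atoms and $\top$ with $\wedge$, $\Diamond$ and $\forall$. The calculus $\QRC$ derives sequents between such formulas. We need two results of de Almeida Borges and Joosten \cite{BJ}. First, if $\varphi\vdash_{\QRC}\psi$, then $\varphi\to\psi$ is a theorem of quantified $\mathsf{K4}$. Second, if $\varphi\nvdash_{\QRC}\psi$, then $\varphi\to\psi$ fails in a finite, transitive, irreflexive model with a finite constant domain.

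\begin{corollary}
Let $T$ be bounded and let $\varphi,\psi$ be strictly positive. Then
\[\varphi\vdash_{\QRC}\psi\iff\varphi\to\psi\in\QPL(T).\]
\end{corollary}

\begin{proof}
Quantified $\mathsf{K4}$ is contained in $\QPL(T)$, by Lemma~\ref{lem:facts}(iii) used with parameters. This gives one direction. The other is Theorem~\ref{thm:quant}, since $\varphi\to\psi$ is a $\Box\Diamond$-formula.
\end{proof}

\section{The Friedman--Goldfarb--Harrington principle}\label{sec:fgh}

In this section $T$ is $\Sb$, finitely axiomatized. The FGH theorem says that for every $\Sigma_1$ sentence $\sigma$ there is a sentence $\theta$ with $\EA\vdash\sigma\vee\Box\bot\leftrightarrow\Box\theta$; see \cite{Visser05}. Over $\Sb$ there are two natural versions:
\begin{itemize}
\item \emph{Existential form.} For every $\exists\Sigma^b_1$ sentence $\sigma$ there is $\theta$ with $\vdash\sigma\vee\Box\bot\leftrightarrow\Box\theta$.
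\item \emph{Disjunctive form.} For all $\varphi_0,\varphi_1$ there is $\theta$ with $\vdash\Box\varphi_0\vee\Box\varphi_1\leftrightarrow\Box\theta$.
\end{itemize}
The first implies the second. For the tally numbering the classical argument goes through, with tally sentences in the role of $\exists\Sigma^b_1$ sentences.

\begin{theorem}[FGH for the tally numbering]\label{thm:fghtally}
For every tally sentence $\tau$ there is $\theta$ with $\vdash\tau\vee\tri\bot\leftrightarrow\tri\theta$. In particular, the disjunctive form holds for $\tri$.
\end{theorem}

\begin{proof}
Let $\tau$ be $\exists n\,\delta[n]$. Choose $\theta$ with $\vdash\theta\leftrightarrow\theta_0$, where
\begin{align*}
\theta_0&:=\exists n\bigl(\delta[n]\wedge\forall m<n\,\neg\Prf(e[m],\gn\theta)\bigr),\\
\theta_1&:=\exists m\bigl(\Prf(e[m],\gn\theta)\wedge\forall n\leq m\,\neg\delta[n]\bigr).
\end{align*}
These are provably incompatible tally sentences. Reason in $\Sb$. If $\tau$ holds, then so does $\theta_0$ or $\tri\theta$, and $\theta_0$ implies $\tri\theta$ by Lemma~\ref{lem:der}. Of course $\tri\bot$ implies $\tri\theta$ too. Conversely, $\tri\theta\wedge\neg\tau$ implies $\theta_1$, hence $\tri\theta_1$, hence $\tri\neg\theta$, and hence $\tri\bot$.
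\end{proof}

For the dyadic numbering we need two further known facts.

\begin{lemma}[\cite{VV,WP}]\label{lem:known}
\leavevmode
\begin{enumerate}[label=(\roman*)]
\item For every sentence $\theta$, we have $\vdash\forall z\,\Box\bigl(\exists p\leq\dot z\,\Prf(p,\gn\theta)\to\theta\bigr)$.
\item If $\rho$ is bounded and $\EA\vdash\forall x\,\rho(x)$, then $\vdash\forall x\,\Box\rho(\dot x)$.
\end{enumerate}
\end{lemma}

Item (i) is the small reflection principle, stated in \cite{VV} for $\IDO$. Its proof is a polynomial-time construction of partial satisfaction predicates and cuts, following Pudl\'ak \cite{Pudlak}, and it applies in the same way to $\Sb$. Item (ii) holds because such a $\rho$ is provable on a definable cut \cite{WP}, and $\Sb$ verifies that each numeral provably belongs to that cut.

Together, these facts show that a proof need not contain the witnesses that were used to construct it.

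\begin{lemma}[Witness elimination]\label{lem:elim}
Let $\delta$ be open, and let $\rho$ be $\Sigma^b_1$ with $\EA\vdash\forall n\,\rho[n]$. If $\vdash\exists n(\delta[n]\wedge\rho[n])\to\Box\theta$, then $\vdash\exists n\,\delta[n]\to\Box\theta$.
\end{lemma}

\begin{proof}
By Parikh's theorem (see \cite{Buss}), there is a term $t$ such that
\[\vdash\delta[|x|]\wedge\rho[|x|]\to\exists p\leq t(x)\,\Prf(p,\gn\theta).\]
Reason in $\Sb$. Assume $\delta[|x|]$ and let $z=t(x)$. Formalized completeness gives $\Box\delta[|\dot x|]$ and $\Box(t(\dot x)=\dot z)$, and Lemma~\ref{lem:known}(ii) gives $\Box\rho[|\dot x|]$. Using the displayed implication under the box, we obtain $\Box\,\exists p\leq\dot z\,\Prf(p,\gn\theta)$. Now Lemma~\ref{lem:known}(i) gives $\Box\theta$.
\end{proof}

Since the FGH principle concerns sentences, we must single out an instance of a hard problem without using a parameter. Call an open formula $\chi$ \emph{hard} if no deterministic algorithm running in time $n^{O(\log n)}$ on input $n$ finds, for infinitely many $n$, a $y$ with $\chi[n;y]$.

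\begin{lemma}[An undetermined length]\label{lem:length}
If $\chi$ is hard, then there is an open formula $\nu$ such that $\Sb$ proves that $\nu[n]$ holds for at most one $n$, but $\Sb\nvdash\forall n(\nu[n]\to\exists y\,\chi[n;y])$.
\end{lemma}

\begin{proof}
Trying $y=e[m]$ for all $m\leq2^{|n|^2}$ takes time $n^{O(\log n)}$. So for some number $n_0$ the sentence
\[\pi:=\forall n\geq n_0\,\forall m\,\bigl(m\leq2^{|n|^2}\to\neg\chi[n;e[m]]\bigr)\]
is true. Let $V:=\EA+\pi$, and let $\nu[n]$ say that $n$ is the least dyadic code of a $V$-proof of $\bot$. As $n$ is given in unary, this is an open formula, and it provably holds for at most one $n$.

Suppose that $\vdash\forall n(\nu[n]\to\exists y\,\chi[n;y])$. By Lemma~\ref{lem:search}, the witness can provably be taken to be $e[m]$ with $m\leq P(n)$, for a polynomial $P$. Choose $n_1\geq n_0$ such that $\EA$ proves $P(n)\leq2^{|n|^2}$ for all $n\geq n_1$. Then $V\vdash\forall n\geq n_1\,\neg\nu[n]$. Since $V$ is consistent, it also proves $\neg\nu[n]$ for each of the finitely many $n<n_1$. In $V$ every number is a length, so $V$ proves its own consistency. This contradicts the second incompleteness theorem.
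\end{proof}

We consider two unproved hardness assumptions.
\begin{enumerate}[label=(H\arabic*)]
\item There is a polynomial-time family of functions $H_n\colon\{0,1\}^{n+1}\to\{0,1\}^n$ such that no deterministic algorithm running in time $n^{O(\log n)}$ finds a collision of $H_n$ for infinitely many $n$.
\item There are $\Sigma^b_1$ formulas $\beta_0,\beta_1$ with $\EA\vdash\forall n(\beta_0[n]\vee\beta_1[n])$ such that neither of the sets $B_i=\{n\mid\beta_i[n]\}$ has an infinite subset decidable in time $n^{O(\log n)}$.
\end{enumerate}
Assumption (H1) asks for a keyless hash function that resists uniform attacks of this running time. Assumption (H2) is a bi-immunity assumption for $\mathsf{NP}\cap\mathsf{coNP}$ on unary inputs, together with a provability requirement. A candidate is the parity of the total number of prime factors of $2^n+1,\dots,2^n+n$.

\begin{theorem}[Conditional failure of FGH]\label{thm:fghfail}
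For the dyadic numbering, (H1) implies that the existential form fails in $\Sb$, and (H2) implies that both forms fail.
\end{theorem}

\begin{proof}
Assume (H1), and let $\rho[n]$ say that $H_n$ has a collision. Truncating the output of $H_n$ to $n$ bits, we have $\EA\vdash\forall n\,\rho[n]$ by the pigeonhole principle. Let $\chi[n;y]$ say that $y$ is a collision of $H_n$ or an $\Sb$-proof of $\bot$. This formula is hard, since $\Sb$ is consistent. Take $\nu$ from Lemma~\ref{lem:length}, and put $\sigma:=\exists n(\nu[n]\wedge\rho[n])$.

Suppose that $\vdash\sigma\vee\Box\bot\leftrightarrow\Box\theta$. Lemma~\ref{lem:elim} gives $\vdash\nu[n]\to\Box\theta$, and so $\vdash\nu[n]\to\sigma\vee\Box\bot$. By the uniqueness of $n$, we get $\vdash\nu[n]\to\rho[n]\vee\Box\bot$. This contradicts the choice of $\nu$.

Now assume (H2). Let $\chi[n;y]$ say that $y$ is an $\Sb$-proof of the instance of $\beta_0$ or of $\beta_1$ at the numeral of $2^n-1$. Consider an algorithm running in time $n^{O(\log n)}$. The set of $n$ for which it outputs a proof of the instance of $\beta_i$ is decidable in such time. By soundness it is contained in $B_i$, and so it is finite. Hence $\chi$ is hard. Take $\nu$ from Lemma~\ref{lem:length}, and put $\varphi_i:=\exists n(\nu[n]\wedge\beta_i[n])$.

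Suppose that $\vdash\Box\varphi_0\vee\Box\varphi_1\leftrightarrow\Box\theta$. Formalized completeness gives $\vdash\varphi_0\vee\varphi_1\to\Box\theta$. So Lemma~\ref{lem:elim} applies to $\rho=\beta_0\vee\beta_1$, and yields $\vdash\nu[n]\to\Box\varphi_0\vee\Box\varphi_1$. Reason in $\Sb$ and assume $\nu[n]$. The corresponding instance of $\nu$ is provable. By the uniqueness of $n$ under the box, a proof of $\varphi_i$ then yields a proof of the corresponding instance of $\beta_i$. Thus $\vdash\nu[n]\to\exists y\,\chi[n;y]$, which again contradicts the choice of $\nu$.
\end{proof}

\begin{remark}
Suppose that $\Sb$ proves $\mathsf P=\mathsf{NP}$, in the sense that a $\PV$ function provably finds a satisfying assignment whenever one exists. Then for every open $\chi(y)$ there is a $\PV$ function $f$ with $\vdash|y|\leq n\wedge\chi(y)\to\chi(f[n])$. Every $\exists\Sigma^b_1$ sentence is then equivalent to a tally sentence, and $\vdash\Box\varphi\leftrightarrow\tri\varphi$ by Lemma~\ref{lem:search}. Both forms of the principle then follow from Theorem~\ref{thm:fghtally}. Removing the assumptions from Theorem~\ref{thm:fghfail} would therefore show that $\Sb$ does not prove $\mathsf P=\mathsf{NP}$, which is a well-known open problem \cite{Oliveira}.
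\end{remark}

\section{Future work}\label{sec:future}

The main remaining question is whether $\PL(\Sb)=\GL$ for the dyadic numbering. By Theorems~\ref{thm:tally} and~\ref{thm:dyadic}, any further principle would depend on the choice of numbering and would contain a box in the scope of a diamond. By Theorem~\ref{thm:dual}, one could be found with no diamond in the scope of a box. Under (H2), Theorems~\ref{thm:fghtally} and~\ref{thm:fghfail} show that the sentence $\forall x\forall y\exists z\,(\Box x\vee\Box y=\Box z)$ distinguishes the provability algebras of the two numberings. We do not know whether an identity does.

It would also be of interest to prove Theorem~\ref{thm:dyadic} for all sound extensions of $\Sb$, and to decide the FGH principle for $\IDO$, where polynomial-time witnessing is not available.

\end{document}
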